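\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Question}[theorem]{Question}
\newtheorem{Answer}[theorem]{Answer}
\numberwithin{equation}{section}

\title{Shorter Solutions to Kourovka Problem 14.85\\ and Four Other Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ionin and Semidetnov proved that an endomorphism of a free metabelian group
of finite rank which sends primitive elements to primitive elements is an
automorphism. We prove this by a dimension count and one explicit primitive
word, without Jacobians or Bachmuth's inverse function theorem. We also give
shorter proofs of four other results from their paper.
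\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Ionin and Semidetnov \cite{IS} recently solved eight problems in group theory.
They do not designate a main theorem. We take it to be their opening result,
the solution of Problem~14.85 of the Kourovka Notebook \cite{KM}, and our main
purpose is to prove that result more simply. All the answers below are theirs,
and each is proved in the generality in which they state it. No result of
\cite{IS} is assumed.

\subsection*{Motivation}

The only earlier solution of Problem~14.85 known to us is the one in
\cite{IS}. It first treats the abelianization and reduces to an
IA-endomorphism. It then uses Bachmuth's theorem \cite{B} to pass to the Fox
Jacobian. Finally, it shows that specialized Jacobians of Nielsen
automorphisms generate a group containing \(\operatorname{SL}_{n-1}\) of a
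finite field.

All three steps can be omitted if one looks at the image of the endomorphism.
A proper image gives a linear relation over a finite field. Once its last
nonzero coefficient is scaled to \(1\), the relation spells out a primitive
element whose image is not primitive.

\subsection*{Organization}

Section~\ref{sec:main} contains the whole proof of the main theorem. The
remaining sections are independent of that proof and of one another.
\begin{itemize}
\item Section~\ref{sec:dist} solves Problem~19.94 of \cite{KM} without
profinite groups.
\item Section~\ref{sec:camina} solves Problem~17.47 of \cite{KM} without
differential fields or Lie algebras.
\item Section~\ref{sec:tsys} solves Question~2.8.14 of \cite{LNB} with a
determinant in place of Whitehead minimization.
\item Section~\ref{sec:stable} solves Problem~4.3.5 of \cite{Pl} without
enveloping algebras.
\end{itemize}
We do not improve on the other three solutions in \cite{IS}, which are already
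very short. Throughout, \(g^h=h^{-1}gh\), \([g,h]=g^{-1}h^{-1}gh\), and
\(G'=[G,G]\).

\section{Endomorphisms that preserve primitivity}
\label{sec:main}

Let \(M=M_n\) denote the free metabelian group of finite rank \(n\). Its
\emph{primitive} elements are the members of its free bases. Lee \cite{Lee}
answered the analogue of the following question for free groups. Gupta and
Timoshenko \cite{GT} settled the case \(n\leq2\), and Timoshenko \cite{T}
treated endomorphisms that preserve primitivity of systems of elements.

\begin{Question}[{\cite[Problem~14.85]{KM}}]
If \(\varphi\in\operatorname{End}(M)\) and \(\varphi(u)\) is primitive whenever
\(u\) is, does it follow that \(\varphi\in\operatorname{Aut}(M)\)?
\end{Question}

\begin{Answer}[{\cite[Section~1]{IS}}]
\label{ans:main}
Yes, in every finite rank.
\end{Answer}

\subsection{Solution}

The ring \(R=\mathbb Z[M/M']\) acts on \(M'\) through \(a\mapsto gag^{-1}\).
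We use two textbook facts about finitely generated commutative rings: they are
Noetherian, and their quotients by maximal ideals are finite fields
\cite[Chapter~7]{AM}.

Let \(k\) be a field and \(\chi\colon M\to k^\times\) a homomorphism. A
\emph{cocycle} is a map \(d\colon M\to k\) with
\[
d(gh)=d(g)+\chi(g)d(h).
\]
The cocycles form a \(k\)-vector space \(Z_\chi\), which contains \(\chi-1\).
The definition gives
\begin{equation}
\label{eq:rules}
d(hg)=d(h)+d(g),\qquad d(ghg^{-1})=\chi(g)d(h)
\qquad(g\in M,\ h\in\ker\chi).
\end{equation}
A map \(d\) is a cocycle exactly when \((d,\chi)\) is a homomorphism to the
metabelian group \(k\rtimes k^\times\). Thus any assignment of values on a
free basis extends to a unique cocycle. In particular, \(\dim Z_\chi=n\), and
\emph{no primitive element is a zero of all cocycles}.

\begin{lemma}
\label{lem:proper}
For every proper subgroup \(H<M\), there are a finite field \(k\) and a
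homomorphism \(\chi\colon M\to k^\times\) such that \(\chi(H)\) generates
\(k\) as a ring and some nonzero \(d\in Z_\chi\) vanishes on \(H\).
\end{lemma}

\begin{proof}
If \(M'H\neq M\), take \(\chi=1\) and an epimorphism
\(d\colon M\to M/M'H\to\mathbb F_p\) for a suitable prime \(p\).

If \(M'H=M\), choose a maximal subgroup \(L\geq H\), as we may because \(M\) is
finitely generated. Since \(M'\) is abelian, \(N=L\cap M'\) is normal in
\(M=M'L\). Maximality of \(L\) makes \(M'/N\) a simple \(R\)-module. Identify
it with a finite field \(k=R/\mathfrak m\), and let \(\chi(g)\) be the image
of \(gM'\) in \(k\). Then \(\chi(H)=\chi(M)\) generates \(k\). The formula
\(d(al)=aN\), for \(a\in M'\) and \(l\in L\), defines a nonzero cocycle that
vanishes on \(L\).
\end{proof}

\begin{proof}[Proof of Answer~\ref{ans:main}]
Suppose that \(H=\varphi(M)\) is proper, and take \(k\) and \(\chi\) from
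Lemma~\ref{lem:proper}. Write the values of \(\chi\varphi\) on a free basis as
powers of a generator of \(k^\times\). The Euclidean algorithm on the
exponents, carried out by Nielsen moves, gives a free basis
\(x_1,\ldots,x_n\) whose images \(y_i=\varphi(x_i)\) satisfy
\[
\chi(y_2)=\cdots=\chi(y_n)=1.
\]
Then \(\lambda=\chi(y_1)\) generates \(\chi(H)\), so its powers generate \(k\)
additively.

The linear map \(Z_\chi\to k^n\), \(d\mapsto(d(y_1),\ldots,d(y_n))\), is not
injective by the lemma, and hence is not surjective. Choose a nontrivial
linear equation satisfied by its image, and scale the last nonzero
coefficient to \(1\):
\begin{equation}
\label{eq:relation}
a_1d(y_1)+\cdots+a_jd(y_j)=0\quad\text{for all }d\in Z_\chi,
\qquad a_j=1.
\end{equation}
Taking \(d=\chi-1\) gives \(a_1(\lambda-1)=0\). Thus \(y_i\in\ker\chi\)
whenever \(a_i\neq0\). Write \(a_i=\sum_s m_{is}\lambda^s\), a finite sum with
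\(m_{is}\in\mathbb Z\), and put
\[
u=\Biggl(\,\prod_{i<j,\ a_i\neq0}\ \prod_s
x_1^{s}x_i^{m_{is}}x_1^{-s}\Biggr)x_j .
\]
The expression in parentheses is a word in \(x_1,\ldots,x_{j-1}\), empty if
\(j=1\). Hence \(u\) is primitive. But \eqref{eq:rules} and
\eqref{eq:relation} give
\[
d(\varphi(u))=\sum_{i<j}a_id(y_i)+d(y_j)=0
\quad\text{for all }d\in Z_\chi,
\]
so \(\varphi(u)\) is not primitive. This contradiction shows that \(\varphi\)
is surjective.

Injectivity is the Hopf property of \(M\) \cite{H54}, whose proof we recall.
The surjection induced by \(\varphi\) on \(M/M'\cong\mathbb Z^n\) is
injective. Therefore the kernels of the powers of \(\varphi\) form an
ascending chain of submodules of the finitely generated \(R\)-module \(M'\).
For some \(i\) we have \(\ker\varphi^{i+1}=\ker\varphi^i\), and then
\(\ker\varphi=\varphi^i(\ker\varphi^{i+1})=1\).
\end{proof}

\subsection{Relation to earlier work}

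Working over a finite field and normalizing the character by Nielsen moves
are ideas from \cite{IS}. The specialized Fox derivatives used there form a
basis of \(Z_\chi\), and our use of \(\chi-1\) corresponds to their use of the
fundamental Fox identity. Lemma~\ref{lem:proper} is the classical description
of maximal subgroups of metabelian groups, in the spirit of Hall \cite{H59}.
Correcting a generator by conjugates of others inside an abelian normal
subgroup is a device familiar from Dunwoody \cite{D}.

Here Lemma~\ref{lem:proper} replaces Bachmuth's theorem, and the word \(u\)
replaces the generation of \(\operatorname{SL}_{n-1}(k)\). The same word works
when \(\chi=1\), so the abelianization and the small ranks need no separate
treatment. Moreover, the group \(k\rtimes\chi(M)\) produced by the lemma is a
quotient of \(M\). The proof therefore applies to the free groups of finite
rank in any variety of metabelian groups.

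\section{Words with equal distributions}
\label{sec:dist}

The \emph{distribution} of \(w\in M_n\) on a finite metabelian group \(G\) is
that of \(w(a_1,\ldots,a_n)\) for a uniformly random tuple in \(G^n\). It
depends only on the \(\operatorname{Aut}(M_n)\)-orbit of \(w\).

Let \(x,y\) be a free basis of \(M_2\), with images \(X,Y\) in \(M_2/M_2'\).
We use the standard fact that \(M_2'\) is a free module on \(c=[x,y]\) over
\(R=\mathbb Z[X^{\pm1},Y^{\pm1}]\), acting by \(a\mapsto a^g\); see \cite{B}.

\begin{Question}[{\cite[Problem~19.94]{KM}}]
Is the \(\operatorname{Aut}(M_n)\)-orbit of an element determined by its
distributions on finite metabelian groups?
\end{Question}

\begin{Answer}[{\cite[Section~2]{IS}}]
\label{ans:dist}
No. A counterexample is the pair \(c^f,c^h\), where
\[
f=(X-1)(XY^7-1),\qquad h=(X-1)(X^2Y^7-1).
\]
\end{Answer}

\subsection{Solution}

The matrix and the parallelograms below come from \cite{IS}. We replace the
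profinite part of their argument by counting on cosets of \(G'\).

\begin{proof}[Proof of Answer~\ref{ans:dist}]
Let \(G\) be metabelian of finite order \(e\). Put \(Z=X^2Y^7\), and consider
the ideals \(I=(X-1,Y-1)\) and \(J=(e,X^e-1,Y^e-1)\). The values of \(c^P\)
on \(G^2\) depend only on \(P\) modulo \(J\).

Choose positive integers \(r,s\) with \(r\equiv3\pmod7\) and
\(rs\equiv1\pmod{7e}\). Then \(t=(2s-r)/7\) is an integer. The automorphisms
\((x,y)\mapsto(yx,y)\) and \((x,y)\mapsto(x,xy)\) fix \(c\) and induce
generators of \(\operatorname{SL}_2(\mathbb Z/e)\). Hence some automorphism
fixes \(c\) and induces \(X\mapsto X^r\), \(Y\mapsto X^tY^s\), and thus
\(XY^7\mapsto Z^s\), modulo \(e\)-th powers. So \(c^f\) has the same
distribution on \(G\) as \(c^{f_1}\), where
\[
f_1=(X^r-1)(Z^s-1)=hq,\qquad
q=(1+X+\cdots+X^{r-1})(1+Z+\cdots+Z^{s-1}).
\]
Here \(q\equiv rs\equiv1\) modulo \(I+J\). Also, \(f_1\) divides
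\((X^{rs}-1)(Z^{rs}-1)\), which is congruent to \(h\) modulo \(J\).

Fix \(a,b\in G\). Write \(A=G'\) additively, with \(X,Y\) acting as
conjugation by \(a,b\), so that \(JA=0\). Since
\[
[au,bv]=[a,b]+(Y-1)u+(1-X)v\qquad(u,v\in A),
\]
the values of \(c^P\) on \(aA\times bA\) are uniformly distributed on the
coset \(P[a,b]+PIA\). This coset is the same for \(P=f_1\) and \(P=h\),
because \(f_1IA=hIA\) and \((f_1-h)[a,b]=h(q-1)[a,b]\in hIA\). Summing over
the sets \(aA\times bA\) shows that \(c^f\) and \(c^h\) have the same
distribution.

Now suppose that \(\alpha(c^f)=c^h\) with
\(\alpha\in\operatorname{Aut}(M_2)\). As \(\alpha(c)\) generates the module
\(M_2'\), it equals \(c^P\) for a unit \(P=\pm X^iY^j\). So the matrix
\(B\in\operatorname{GL}_2(\mathbb Z)\) induced by \(\alpha\) takes the
exponent vectors of \(f\) to a translate of those of \(h\). These are the
vertices of parallelograms with sides \((1,0),(1,7)\) and \((1,0),(2,7)\),
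respectively. Thus \(B\) takes the first pair to the second, up to order and
signs. This is impossible, since modulo \(7\) we have \((1,0)\equiv(1,7)\)
but \((1,0)\not\equiv\pm(2,7)\).
\end{proof}

\section{Camina groups of every class}
\label{sec:camina}

A \emph{Camina group} is a group \(G\neq G'\) in which every nontrivial coset
of \(G'\) is a conjugacy class. The finite nilpotent ones have class at most
three \cite{DS}.

\begin{Question}[{\cite[Problem~17.47]{KM}}]
Is there a bound on the class of an arbitrary nilpotent Camina group?
\end{Question}

\begin{Answer}[{\cite[Section~4]{IS}}]
\label{ans:camina}
No. Every class \(c\geq2\) occurs.
\end{Answer}

\subsection{Solution}

The groups constructed in \cite{IS} are torsion-free and metabelian. We use
\(p\)-groups instead, and a commutator formula familiar from the unit groups
of local division algebras \cite{R}.

\begin{proof}[Proof of Answer~\ref{ans:camina}]
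Let \(K\) be an algebraically closed field of characteristic \(p>0\). In the
skew polynomial ring over \(K\) with \(ta=a^pt\), taken modulo \(t^{c+1}\),
put \(G_i=1+(t^i)\) and \(G=G_1\). For \(g=1+at+\cdots\) and
\(h=1+bt^i+\cdots\), we have
\[
[g,h]=1+g^{-1}h^{-1}(gh-hg)\equiv
1+\bigl(ab^p-a^{p^i}b\bigr)t^{i+1}\pmod{t^{i+2}}.
\]
Thus \([G,G_i]\leq G_{i+1}\). If \(a\neq0\), the displayed coefficient takes
every value in \(K\) as \(b\) varies. By induction, the lower central series
satisfies \(\gamma_i(G)G_{i+1}=G_i\). Since \(G_c\neq1=G_{c+1}\), the class of
\(G\) is \(c\).

Let \(g\notin G_2\) and \(z\in gG_{i+1}\), where \(i\geq1\). By the formula,
some conjugate \(g^h=g[g,h]\) is congruent to \(z\) modulo \(G_{i+2}\).
Iterating, we find that every element of \(gG_2\) is conjugate to \(g\). In
particular \(G_2\leq G'\). Hence \(G'=G_2\neq G\), and \(G\) is a Camina
group.
\end{proof}

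\section{T-systems of one-relator groups}
\label{sec:tsys}

The \emph{\(T\)-systems} of generating \(n\)-tuples of \(G\) are the orbits of
\(\operatorname{Aut}(F_n)\times\operatorname{Aut}(G)\), where \(F_n\) is free
of rank \(n\). A group is \emph{\(2\)-free} if any two of its elements
generate a free subgroup. We use \emph{negative immersions} and \emph{uniform
negative immersions} in the sense of \cite{LW24}. As in \cite{IS}, they enter
only through the following criterion.

\begin{theorem}[Louder--Wilton \cite{LW22,LW24}]
\label{thm:lw}
For \(1\neq w\in F_n\), the group \(F_n/\langle\!\langle w\rangle\!\rangle\)
is \(2\)-free if and only if \(w\) is primitive in every subgroup of \(F_n\)
of rank at most two that contains it. In that case its presentation complex
has negative immersions, and indeed uniform negative immersions.
\end{theorem}

\begin{Question}[{\cite[Question~2.8.14]{LNB}}]
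In a one-relator group with negative immersions, do the generating tuples of
least size form a single \(T\)-system?
\end{Question}

\begin{Answer}[{\cite[Section~5]{IS}}]
\label{ans:tsys}
No. Given \(N\geq1\), some \(2\)-free group of rank three has \(N\) generating
triples in different \(T\)-systems, all arising from one-relator presentations
with uniform negative immersions.
\end{Answer}

\subsection{Solution}

Put \(m=2^N+1\) and
\[
G=\langle a,b,y\mid[a,b]=y^m\rangle.
\]
The quotient \(V=G/G'G^m\) is a free \(\mathbb Z/m\)-module on \(a,b,y\), so
\(G\) has rank three. We will replace \(y\) by its powers. This is the
classical way to obtain inequivalent one-relator presentations, due to
Zieschang \cite{Z} and to McCool and Pietrowski \cite{MP}. The first lemma
also follows from Puder's results on primitivity rank \cite{Pu}.

\begin{lemma}
\label{lem:twofree}
The group \(G\) is \(2\)-free.
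\end{lemma}

\begin{proof}
Suppose that \(w=a^{-1}b^{-1}aby^{-m}\) is a nonprimitive element of
\(H\leq F(a,b,y)\). Read \(w\) as a closed path in the Schreier graph of
\(H\). No edge is crossed exactly once: such an edge would lie outside some
spanning tree, and the corresponding basis letter would occur exactly once in
\(w\), making \(w\) primitive. Let \(v_0,\ldots,v_4\) be the first five
vertices of the path. The \(a\)-edges \(v_1\to v_0\) and \(v_2\to v_3\) must
coincide, as must the \(b\)-edges \(v_2\to v_1\) and \(v_3\to v_4\). Hence all
five vertices are equal, and \(a,b,y^m\in H\). The image of \(H\) in
\(\mathbb Z^3\) then has rank three, so \(H\) has rank at least three. Apply
Theorem~\ref{thm:lw}.
\end{proof}

\begin{lemma}
\label{lem:det}
Every \(\alpha\in\operatorname{Aut}(G)\) acts on \(V\) with determinant \(1\).
\end{lemma}

\begin{proof}
The torsion subgroup of \(G/G'\cong\mathbb Z^2\oplus\mathbb Z/m\) is generated
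by \(y\), so \(\alpha(y)\in y^kG'\) for some integer \(k\). The determinant on
\(V\) is \(\varepsilon k\), where \(\varepsilon=\pm1\) is the determinant on
the quotient \(\mathbb Z^2\). Define
\(\rho\colon G\to\operatorname{UT}_3(\mathbb Q)\) by
\[
\rho(a)=1+E_{12},\qquad\rho(b)=1+E_{23},\qquad\rho(y)=1+\tfrac1mE_{13}.
\]
If \(g,h\in G\) have images \(\bar g,\bar h\in\mathbb Z^2\), then
\(\rho([g,h])=1+\det(\bar g,\bar h)E_{13}\). Hence
\(\rho(\alpha(y))=1+(k/m+l)E_{13}\) for some integer \(l\). Applying
\(\rho\alpha\) to the defining relation gives \(\varepsilon=k+lm\). Thus
\(\varepsilon k\equiv1\pmod m\).
\end{proof}

\begin{proof}[Proof of Answer~\ref{ans:tsys}]
Let \(r\in\{1,2,4,\ldots,2^{N-1}\}\) and write \(m=rs+1\). After we adjoin the
generator \(z=y^r\), the defining relation reads \(y=[a,b]z^{-s}\).
Eliminating \(y\) gives
\[
G=\langle a,b,z\mid z=([a,b]z^{-s})^r\rangle.
\]
This presentation has uniform negative immersions by Lemma~\ref{lem:twofree}
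and Theorem~\ref{thm:lw}. Its generating triple \((a,b,y^r)\) has determinant
\(r\) in \(V\). Nielsen moves preserve the determinant of a triple up to sign,
and automorphisms of \(G\) preserve it by Lemma~\ref{lem:det}. The \(N\)
values of \(r\) lie strictly between \(0\) and \(m/2\), so they are distinct
up to sign modulo \(m\).
\end{proof}

\section{Faithful stable representations}
\label{sec:stable}

Write \(\Delta_G\) for the augmentation ideal of \(\mathbb QG\). A right
\(\mathbb QG\)-module \(B\) is \emph{\(r\)-step stable} if
\(B\Delta_G^r=0\).

\begin{Question}[{\cite[Problem~4.3.5]{Pl}}]
Suppose that \(H\) is an abelian normal subgroup of a torsion-free nilpotent
group \(G\) of class \(n-1\geq1\). Is there a faithful \(G\)-module that is
\(n\)-step stable for \(G\) and \(2\)-step stable for \(H\)?
\end{Question}

\begin{Answer}[{\cite[Section~7]{IS}}]
\label{ans:stable}
Yes, with rational coefficients.
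\end{Answer}

\subsection{Solution}

By Mal'cev's theorem \cite{M}, we have \(G\leq\exp\mathfrak g\), where
\(\mathfrak g\) is a rational Lie algebra of class \(n-1\) spanned by
\(\log G\), and the group law is the Baker--Campbell--Hausdorff formula. The
first paragraph of the proof follows \cite{IS}. We then treat \(\log\) as a
polynomial map in the sense of Passi \cite{Pa}.

\begin{proof}[Proof of Answer~\ref{ans:stable}]
Let \(\mathfrak a\) be the span of \(\log H\). For \(g\in G\), the operator
\(T=e^{\operatorname{ad}\log g}\) sends \(\log h\) to \(\log(ghg^{-1})\), and
\(\operatorname{ad}\log g\) is a polynomial in \(T-1\) without constant term.
So \(\operatorname{ad}\log g\) preserves \(\mathfrak a\), and kills it if
\(g\in H\). Thus \(\mathfrak a\) is an abelian ideal.

Extend \(\log\) linearly to \(\ell\colon\mathbb QG\to\mathfrak g\). Then
\[
\ell\bigl((g_1-1)\cdots(g_r-1)g\bigr)
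=\sum_{t\in\{0,1\}^r}(-1)^{r-t_1-\cdots-t_r}
\log(g_1^{t_1}\cdots g_r^{t_r}g).
\]
Expand the right side by the Baker--Campbell--Hausdorff formula. A Lie
monomial cancels in the alternating sum unless it involves each of
\(\log g_1,\ldots,\log g_r\). The remaining monomials vanish if \(r=n\), since
\(\mathfrak g\) has class \(n-1\). They also vanish if \(r=2\) and
\(g_1,g_2\in H\), since \(\mathfrak a\) is an abelian ideal. Hence \(\ell\)
kills
\[
J=\Delta_G^n+\Delta_H^2\,\mathbb QG,
\]
which is a two-sided ideal because \(H\) is normal. The module
\(\mathbb QG/J\) has both stability properties by construction. If \(g\) acts
trivially on it, then \(g-1\in J\), so \(\log g=\ell(g-1)=0\) and \(g=1\).
\end{proof}

\end{document}
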